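# Sharp limit on the number fluctuations of a Fröhlich condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Fröhlich condensate has been predicted to turn sub-Poissonian under strong pumping, but the prediction holds the total phonon number at its mean. We treat the multimode master equation without any closure, for arbitrary spectra and mode-dependent rates. For a large condensate that returns no net current to the higher modes, we prove that the Mandel parameter obeys $Q\ge\sqrt{2\bar n+2}-2$, where $\bar n$ is the Planck factor of the lowest mode. A return current adds an explicit correction, which vanishes at zero temperature. At every positive temperature we then construct incoherently pumped systems that approach the bound, with almost all phonons in the lowest mode. Nonclassical Fröhlich condensates therefore exist. At low temperature the optimum tends to $\sqrt2-2\approx-0.586$, below the value $-1/2$ of a regularly pumped laser.

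*Introduction.—* Vibrations that are pumped from outside and exchange energy through a heat bath can collect in their lowest mode. Fröhlich proposed this mechanism [1], Wu and Austin gave it a Hamiltonian [2], and terahertz spectra of driven proteins have renewed interest in it [3]. A basic question is whether the resulting state can be nonclassical, and by how much.

Zhang, Agarwal and Scully [4] derived a phonon distribution for the condensate and found sub-Poissonian statistics at strong pumping. Similar conclusions were reached for a quantized pump [5] and for molecular polaritons [6]. The phonon calculations [4,5] replace the total number $N$ by its mean. However, with equal pump rates $r$ and dissipation rates $\phi$, $N$ is negative binomial with variance $\langle N\rangle(1+\bar n+r/\phi)$. The discarded fluctuations exceed the shot noise, so the closure cannot decide the sign of $Q$. Other work avoids the closure by assuming infinitely fast thermalization [7] or by simulating three modes [8].

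In this Letter we bound $Q$ directly from the full master equation and show that the bound is attained. Complete proofs are in the Supplementary Material (SM).

*Model and master equation.—* Consider modes of frequencies $\omega_0<\omega_1\le\dots\le\omega_D$ and a bath at temperature $T$. We use the master equation of Ref. [4], keeping every rate and Planck factor mode dependent:

$$
\begin{aligned}
\dot\rho={}&\sum_j\Big([r_j+\phi_j(\bar n_j+1)]\,\mathcal D[a_j]+[r_j+\phi_j\bar n_j]\,\mathcal D[a_j^\dagger]\Big)\rho\\
&+\sum_{j>l}\chi_{jl}\Big((\bar n_{jl}+1)\,\mathcal D[a_l^\dagger a_j]+\bar n_{jl}\,\mathcal D[a_j^\dagger a_l]\Big)\rho .
\end{aligned}\tag{1}
$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The Planck factors $\bar n_j$ and $\bar n_{jl}$ are taken at $\omega_j$ and $\omega_j-\omega_l$, and $\bar n\equiv\bar n_0$. The rates $r_j\ge0$, $\phi_j>0$ and $\chi_{jl}\ge0$ are arbitrary, and modes of equal frequency are uncoupled.

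The occupations $\mathbf n=(n_0,\dots,n_D)$ form a Markov process with a unique stationary distribution $P(\mathbf n)$. We study $Q=\langle\Delta n_0^2\rangle/\langle n_0\rangle-1$ and the condensate ratio $\eta=\langle n_0\rangle/\langle N\rangle$.

In Fröhlich's picture, phonons flow down into the condensate and are dissipated there. To measure departures from this picture, let $\mathbf e_j$ be the unit vectors, let $[x]_+=\max(x,0)$, and define

$$
U_k=\sum_{\mathbf n:\,n_0=k}\ \sum_{j\ge1}\chi_{j0}\,k(n_j+1)\big[\bar n_{j0}P(\mathbf n)-(\bar n_{j0}+1)P(\mathbf n-\mathbf e_0+\mathbf e_j)\big]_+ ,
\qquad
\theta=\frac{\langle n_0\rangle}{\phi_0}\sum_{k\ge1}\frac{U_k}{k^2}.\tag{2}
$$

$U_k$ collects the transitions whose *net* current runs from the condensate to a higher mode. For a narrow distribution, $\theta$ is this return current divided by the dissipated current $\phi_0\langle n_0\rangle$. Balanced exchange does not contribute to $\theta$, however fast it is. At $T=0$ we always have $\theta=0$.

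*Limit on the condensate fluctuations.—* Our first result holds for every spectrum and every choice of rates.

**Result 1.** *There is a constant $C$, depending only on $\bar n$ and bounded as $\bar n\to0$, such that the stationary state of Eq. (1) satisfies*

$$
1+Q\ \ge\ \frac{\sqrt{2\bar n+2}-1}{1+9\theta}-\frac{C}{\langle n_0\rangle^{1/3}}.\tag{3}
$$

The other modes can correct a fluctuation of $n_0$ only if they respond to it. Their only access to $n_0$ is the Bose factor in the transfer rates, and the net transfer is fixed by the dissipation. The proof makes this precise by comparing $P$ with a copy shifted along $n_0$. It is a Cramér–Rao argument of the Chapman–Robbins type [9], close in spirit to the information limits on noise in biochemical feedback [10]. It assumes neither Gaussian statistics nor a stable mean-field solution.

At $T=0$, Eq. (3) gives $Q\ge\sqrt2-2-C\langle n_0\rangle^{-1/3}$ with no further condition. The formula of Ref. [4] instead tends to $-1+\phi/[\chi(D+1)]$ at strong pumping. It violates the bound whenever $\chi(D+1)>(1+\sqrt2)\phi$.

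*Sub-Poissonian Fröhlich condensate.—* Our second result shows that the constant in Eq. (3) cannot be improved.

**Result 2.** *Fix $T>0$, $\omega_0>0$ and an integer $K\ge1$. There is a sequence of systems of the form (1) along which $\langle n_0\rangle\to\infty$, $\theta\to0$, $\eta\to1$ and*

$$
Q\ \to\ Q_K=\sqrt{(2\bar n+2)\,\frac{K+2}{K+1}}-2 .\tag{4}
$$

The pumped phonons descend through $K$ regulating stages. Each stage is a dilute group of modes in fast exchange with a lower group that lies just below its own condensation threshold. The lower population responds steeply to the current. A weak leak from it therefore removes a finite share of the current fluctuations while adding almost no shot noise. Together the stages reduce the pump noise by a factor $K+1$.

A final stage supplies feedback. The group that feeds the condensate fills up when $n_0$ is low. Its near-threshold partner then stimulates the capture of phonons that would otherwise be lost, which amplifies the feed by a factor $f>1$. In the limit taken in the SM,

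$$
1+Q=\frac{(2\bar n+1)+(f-1)^2+f^2/(K+1)}{2f}.\tag{5}
$$

The three terms in the numerator come from the bath, the feedback and the pump. Minimizing over $f$ gives Eq. (4).

Noise reduction by successive pump steps is known for multilevel lasers [11], and steep nonlinear loss is a known route to number squeezing [12]. Those schemes rely on saturable atoms or on nonlinear resonators. Here all modes are harmonic, the pump is incoherent, and every transfer obeys detailed balance with one bath.

*Discussion and conclusion.—* Results 1 and 2 determine the optimum exactly. Over all sequences of systems with $\langle n_0\rangle\to\infty$ and $\theta\to0$, at given $T>0$ and $\omega_0$,

$$
\inf\ \lim Q=\sqrt{2\bar n+2}-2 .\tag{6}
$$

Within this class, a negative limiting $Q$ is possible if and only if $\bar n<1$, that is,

$$
k_BT<\hbar\omega_0/\ln2 .\tag{7}
$$

For the 0.314 THz mode of bovine serum albumin [3,4] this means $T<21.7$ K. At 300 K the lowest mode would have to lie above 4.3 THz. For $\bar n\to0$, one stage gives $Q_1=\sqrt3-2\approx-0.27$. Eight stages go below the value $-1/2$ of a regularly pumped laser [13].

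The systems of Result 2 need a spectrum much wider than $k_BT$ and well separated rates. They establish what Eq. (1) allows and do not model a particular protein. We have not evaluated $C$, or $\theta$ for the equal-rate model at $T>0$. Whether a large return current can beat Eq. (6) remains open.

In conclusion, the master equation of a Fröhlich condensate does admit sub-Poissonian steady states. When the return current is negligible, their optimal noise is set by the Planck factor of the lowest mode alone.

---

# Supplementary Material

## I. The stationary state

Put $u_j=r_j+\phi_j\bar n_j$. Redistribution conserves $N$, so the generator of the occupation process maps $e^{tN}$ to

$$
(e^t-1)e^{tN}\sum_j\Big(u_j-n_j\big[e^{-t}(u_j+\phi_j)-u_j\big]\Big)\le(e^t-1)e^{tN}\Big(\sum_ju_j-c_0N\Big).
$$

The inequality holds for some $t,c_0>0$ that depend only on an upper bound for the $u_j$ and a lower bound for the $\phi_j$. Hence the process is nonexplosive and has a stationary distribution with

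$$
\ln\langle e^{tN}\rangle\le \text{const}\cdot\Big(1+\sum_ju_j\Big).\tag{S1}
$$

This distribution is unique because the vacuum can be reached from every state. For $T>0$ it is strictly positive.

If the rates converge while Eq. (S1) holds uniformly, every limit point of $P$ solves the limiting stationary equations. So $P$ converges together with all its moments. It therefore suffices to prove Result 1 for $T>0$.

## II. Proof of the lower bound

Write $M=\langle n_0\rangle$, $V=\langle\Delta n_0^2\rangle$ and $v=\sqrt{2\bar n+2}-1$, so that $v^2+2v=2\bar n+1$. We may assume that $M$ is large and $V\le vM$, since otherwise Eq. (3) is trivial.

Let $\ell$ be an integer with $1\le\ell\le\sqrt M$. By Chebyshev's inequality,

$$
\text{Prob}(n_0<M/2+\ell)=O(1/M),\qquad\langle|n_0-M|\rangle=O(\sqrt M).\tag{S2}
$$

All implied constants in this section depend only on $\bar n$ and stay bounded as $\bar n\to0$.

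### A. Comparison with the shifted distribution

Extend $P$ by zero to $n_0<0$, and set

$$
P_+(\mathbf n)=P(\mathbf n+\ell\mathbf e_0),\qquad m=P+P_+,\qquad p=P_+/m,\qquad q=1-p,
$$

with $p=1$ for $n_0<0$. Define

$$
B_\ell=\sum_{\mathbf n}\frac{PP_+}{P+P_+}=\sum_{\mathbf n}\big(p^2P+q^2P_+\big),\qquad g_\ell=B_{\ell-1}-B_\ell .\tag{S3}
$$

Here $B_0=1/2$. The chosen $p$ minimizes each term of the second sum.

An *edge* is a pair of states $\mathbf n,\mathbf n'$ joined by one jump channel, and primes denote values at $\mathbf n'$. Let $J$ be the net stationary current from $\mathbf n$ to $\mathbf n'$. Let $J_+$ be the current on the same edge translated by $\ell\mathbf e_0$. Both currents are divergence free and absolutely summable, so

$$
\sum_{\text{edges}}\mathcal T=0,\qquad\mathcal T=J(p'^2-p^2)+J_+(q'^2-q^2).\tag{S4}
$$

With $\Delta=p'-p$, the minimizing property of $p$ gives

$$
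P(p'^2-p^2)+P_+(q'^2-q^2)=m\Delta^2,\tag{S5}
$$

and likewise with the ends exchanged. Edges that leave $n_0$ unchanged have translation-invariant rates. They contribute $\mathcal T\ge0$ by Eq. (S5).

Each remaining edge joins $n_0=k-1$ to $n_0=k$, and we call $k$ its level. Put $\kappa=\phi_0+r_0/(\bar n+1)$. We split the one-phonon rates of mode 0 into two parts:

- *thermal edges*, with gain $\kappa\bar nk$ and loss $\kappa(\bar n+1)k$;
- a pure gain $r_0k/(\bar n+1)$.

The pure gain and the redistribution edges of mode 0 will be called *feed edges*. On a feed edge, the rates in both directions are proportional to $k$.

### B. Feed edges

For $k\ge1$ put $\gamma=(k+\ell)/k$. We claim that

$$
\mathcal T\ge-(|J|+|J_+|)\,\tau^2,\qquad\tau=\frac{\sqrt\gamma-1}{\sqrt\gamma+1}=\frac{\ell}{(\sqrt{k+\ell}+\sqrt k)^2}.\tag{S6}
$$

Orient the edge so that $\Delta\ge0$, and let $F,F'\ge0$ be its one-way fluxes. Then $J=F-F'$ and $J_+=\gamma(Fp/q-F'p'/q')$. Hence $J_+\le\gamma Jp/q$ and $J_+\le\gamma Jp'/q'$.

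With $\bar p=(p+p')/2$ we have $\mathcal T=2\Delta[J\bar p-J_+(1-\bar p)]$. There are three cases.

- If $J\le0$, then $J_+\le J\bar p/(1-\bar p)$, so $\mathcal T\ge0$.
- If $J>0\ge J_+$, then clearly $\mathcal T\ge0$.
- If both currents are positive, set $\pi=J_+/(J+J_+)$. Then
$$
\mathcal T=(J+J_+)\big[\Delta^2-2\Delta(\pi-p)\big]\ge-(J+J_+)[\pi-p]_+^2 .
$$
Since $\pi/(1-\pi)\le\gamma p/q$, we get $\pi-p\le\max_{o>0}\big[\frac{\gamma o}{1+\gamma o}-\frac o{1+o}\big]=\tau$.

This proves Eq. (S6). For $k\le0$ we have $J=0$ and $\mathcal T\ge-|J_+|$.

Every physical feed current of level $k\ge1$ appears once as $J$ and once as $J_+$. Its total weight in these bounds is at most $h_k/k$, where

$$
h_k=\min\Big(2k,\frac{17\ell^2}{16k}\Big)\quad(k<M/2),\qquad h_k=\frac{k\ell^2}{8(k-\ell)^2}\quad(k\ge M/2),
$$

and $h_0=0$. For all $k\ge1$, $h_k\le2\ell$ and $h_k\le17\ell^2/(16k)$.

Now orient the feed edges toward increasing $n_0$, and let $P_k$ be the distribution of $n_0$. The total current through level $k$ vanishes. The feed currents of that level therefore satisfy

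$$
\sum|J|=\sum J+2U_k=\kappa k\big[(\bar n+1)P_k-\bar nP_{k-1}\big]+2U_k .
$$

Using Eqs. (2) and (S2) and $\phi_0\le\kappa$, we obtain

$$
-\frac1\kappa\sum_{\text{feed}}\mathcal T\le\big\langle(\bar n+1)h_{n_0}-\bar nh_{n_0+1}\big\rangle+\frac{17\theta\ell^2}{8M}
=\frac{(1+17\theta)\ell^2}{8M}+O\Big(\frac\ell M\Big).\tag{S7}
$$

### C. Thermal edges

Take $\mathbf n'=\mathbf n+\mathbf e_0$. Edges with $k<0$ do not contribute. For $k\ge0$, Eq. (S5) gives

$$
\mathcal T/\kappa=k\big[\bar nm+(\bar n+1)m'\big]\Delta^2+\ell\big[\bar nP_+-(\bar n+1)P_+'\big](q'^2-q^2).\tag{S8}
$$

Define the following sums over these edges:

$$
G=\sum P_+(q'^2-q^2),\qquad G'=\sum P_+'(q'^2-q^2),\qquad Y=\sum m'\Delta^2 .
$$

Use the minimizer $p$ of $B_\ell$ as a trial function for $B_{\ell\mp1}$. Translating $P_+$ by one step in either direction gives the first two inequalities below. Translating $P$ by one step and using Eq. (S5) gives the third:

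$$
g_\ell\le G,\qquad G'\le g_{\ell+1},\qquad g_\ell\le\sum P'(p^2-p'^2)=G'+Y .\tag{S9}
$$

Let $\lambda=\ell/v$. On each edge,

$$
\begin{aligned}
km\Delta^2-\lambda P_+(q'^2-q^2)&=m\big[(k-\lambda p)\Delta^2+2\lambda pq\Delta\big],\\
km'\Delta^2-\lambda\big[P_+'(q'^2-q^2)+m'\Delta^2\big]&=m'\big[(k-\lambda q')\Delta^2+2\lambda p'q'\Delta\big].
\end{aligned}
$$

For $k\ge M/2$, completing the square shows that both brackets on the right are at least $-\lambda^2/[16(k-\lambda)]$. For smaller $k$ they are at least $-2\lambda$. The total mass of $m$ is 2, so Eq. (S2) yields

$$
\sum km\Delta^2\ge\lambda G-\frac{\lambda^2}{8M}-O\Big(\frac\ell M\Big),\qquad
\sum km'\Delta^2\ge\lambda(G'+Y)-\frac{\lambda^2}{8M}-O\Big(\frac\ell M\Big).\tag{S10}
$$

### D. The variance

Insert Eqs. (S7), (S8) and (S10) into Eq. (S4) and divide by $\kappa\ell$:

$$
\bar n\Big(\frac1v+1\Big)G+(\bar n+1)\Big[\Big(\frac1v-1\Big)G'+\frac Yv\Big]\le(v+1)\Lambda\ell+O\Big(\frac1M\Big),
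\qquad\Lambda=\frac1{8M}\Big(\frac2v+\frac{17\theta}{v+1}\Big).
$$

The coefficients of $G$ and $G'$ add up to $v+1$.

If $v\le1$, Eq. (S9) gives $g_\ell\le\Lambda\ell+O(1/M)$ directly. If $v>1$, it gives

$$
g_\ell\le\varrho\,g_{\ell+1}+(1-\varrho)\big[\Lambda\ell+O(1/M)\big],\qquad\varrho=\frac{(\bar n+1)(v-1)}{\bar n(v+1)}<1 .
$$

We iterate this up to $\ell=\lfloor\sqrt M\rfloor$ and use $g_\ell\le1/2$. Since $\Lambda\ge1/(4vM)$, both cases lead to $g_\ell\le\Lambda[\ell+O(1)]$ for $\ell\le\sqrt M/2$. Summing up to $L=\lceil M^{1/3}\rceil$ gives

$$
\tfrac12-B_L\le\tfrac12\Lambda L^2\big[1+O(1/L)\big].
$$

For the shift $L$ we have $L=\sum(n_0-M+L/2)(P-P_+)$ and $\sum(P-P_+)^2/m=2-4B_L$. The Cauchy–Schwarz inequality therefore gives

$$
L^2\le(2-4B_L)(2V+L^2/2).
$$

It follows that

$$
V+\frac{L^2}4\ge\frac{1-O(1/L)}{4\Lambda}\ge\frac{vM}{1+9\theta}\big[1-O(1/L)\big].
$$

Dividing by $M$ proves Result 1. ∎

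## III. The regulating network

We first study an auxiliary jump process. Section V obtains it as a limit of Eq. (1).

### A. Definition

The populations are:

- stores $S_1,\dots,S_K,S$, written as $\Omega c\,s_j$ and $\Omega c\,s$;
- near-threshold groups $Z_1,\dots,Z_K,Z$, written as $\Omega\epsilon z_j$ and $\Omega\epsilon z$;
- a feeder $A\equiv S_{K+1}$, written as $\Omega\epsilon y$;
- the condensate, $n_0=\Omega x$.

Fix $\beta\in(0,1)$ and a small $\delta>0$, and put $\Gamma=\delta^{-2}$. The steps and their rates are:

| Step | Rate divided by $\Omega$ |
|---|---|
| pump $\to S_1$ | $I_1=1$ |
| $S_j\to S_{j+1}$ | $I_{j+1}s_j$ |
| $S_j\to Z_j$; $Z_j\to S_j$ | $\Gamma s_j(z_j+\delta)$; $\Gamma\zeta_jz_j$ |
| loss from $S_j$; from $Z_j$ | $\delta^2s_j$; $\delta z_j/j$ |
| $A\to Z$; loss from $A$ | $gy(z+\delta)$; $\beta\delta y$ |
| $S\to Z$; $Z\to S$ | $\Gamma s(z+\delta)$; $\Gamma\zeta z$ |
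| loss from $S$; from $Z$ | $\delta^2s$; $\delta^2z$ |
| $S\to$ condensate | $Hs(x+1/\Omega)$ |
| seed $\to$ condensate | $\delta$ |
| thermal gain; loss of the condensate | $\phi\bar n(x+1/\Omega)$; $\phi(\bar n+1)x$ |

The constants are

$$
\begin{gathered}
I_{j+1}=I_j-\delta/j-\delta^2,\qquad I=I_{K+1}-\beta\delta,\qquad g=I/(1+\delta),\qquad H=I-2\delta^2,\\
\phi=H+\delta,\qquad\zeta_j=1+\delta-\delta^3/j,\qquad\zeta=1+\delta+\delta^2(I-\delta^2).
\end{gathered}
$$

Let $X$ collect the scaled variables. Let $J_r(X)$ be the tabulated rates without the $1/\Omega$ terms, and let $d_r$ be the change of populations in step $r$. The rate equations are

$$
\mathsf C\dot X=\sum_rd_rJ_r(X),\tag{S11}
$$

where $\mathsf C$ is diagonal with entries $c$, $\epsilon$ and 1. The constants have been chosen so that $X=\mathbf 1$, with all variables equal to one, is stationary.

### B. Global stability

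We show that for small $\delta$, any $c>0$ and sufficiently small $\epsilon$, the point $\mathbf 1$ is linearly stable and attracts every $X\ge0$.

We use a standard construction [14]. Suppose a linearly stable equilibrium $X_*$ of a smooth flow $\Phi_t$ attracts a compact set. For large $t_0$, we have $|\Phi_{t_0}X-X_*|\le|X-X_*|/2$ on that set. The smooth function

$$
W(X)=\int_0^{t_0}|\Phi_tX-X_*|^2\,dt\tag{S12}
$$

is then comparable to $|X-X_*|^2$ and obeys $\dot W\le-\frac34|X-X_*|^2$. This holds uniformly over compact families of flows.

*Trapping region.* When $s\ge\zeta$, the exchange with $Z$ drains $S$ at a rate of at least $\Gamma\delta=1/\delta$. The same holds for $S_j$ when $s_j\ge\zeta_j$, and this drain exceeds the inflow. Taking $j$ in order, every trajectory enters and remains in the region $s_j\le\zeta_j$, $s\le\zeta$. In that region,

$$
\epsilon\dot z_j\le\Gamma\delta\zeta_j-\delta z_j/j,\qquad
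\epsilon(\dot y+\dot z)\le\zeta_K+\Gamma\delta\zeta-\delta^2(y+z),\qquad
\dot x+c\dot s\le\delta+\Gamma\zeta z-\phi x .
$$

So all trajectories enter a compact invariant set that is independent of $\epsilon$. It is a product of a set of slow variables $X_1=(s_j,s,x)$ and a set of fast variables $X_2=(z_j,y,z)$.

*Fast variables.* Freeze $X_1$. Each $z_j$ relaxes linearly to a value $\hat z_j(s_j)$ that increases with $s_j$. Put $w=z+\delta$, $i=I_{K+1}s_K$, $\mu=\Gamma(\zeta-s)+\delta^2>0$ and $b=\Gamma\zeta\delta+\delta^3$. The other two equations read

$$
\epsilon\dot y=i-\beta\delta y-gyw,\qquad\epsilon\dot w=gyw-\mu w+b .
$$

They have a unique equilibrium $(\hat y,\hat w)$, determined by

$$
\mu=\frac b{\hat w}+\frac{gi}{\beta\delta+g\hat w}.\tag{S13}
$$

Its Jacobian has negative trace and positive determinant. It attracts all fast states because, for $i>0$,

$$
\epsilon\frac d{dt}\big(y-\hat y\ln y+w-\hat w\ln w\big)=-\frac{i(y-\hat y)^2}{y\hat y}-\frac{b(w-\hat w)^2}{w\hat w}.
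$$

For $i=0$, $y$ decays and convergence is immediate.

*Slow variables.* With the fast variables at equilibrium,

$$
c\dot s_j=I_js_{j-1}-(I_{j+1}+\delta^2)s_j-\delta\hat z_j(s_j)/j,\qquad s_0\equiv1 .
$$

The right side has negative derivative in $s_j$, so the $s_j$ converge to 1 in turn. The system is triangular with bounded trajectories. It therefore remains to treat $(s,x)$ at $s_K=1$:

$$
c\dot s=\mathcal N(s)-(Hx+\delta^2)s,\qquad\dot x=\delta+(Hs-\phi)x,\qquad
\mathcal N=\frac{gi\hat w}{\beta\delta+g\hat w}-\delta^2(\hat w-\delta).
$$

Equation (S13) gives $0<d\hat w/ds\le\hat w^2/(\zeta\delta)$. Hence, for small $\delta$,

$$
\mathcal N'(s)\le\frac{\beta I_{K+1}}{g\zeta}=\beta+O(\delta)<H+\delta^2=\mathcal N(1).
$$

Trajectories leave the axes at once. In the open quadrant,

$$
\frac d{dt}\big[c(s-\ln s)+x-\ln x\big]=\frac{s-1}s\big[\mathcal N(s)-(H+\delta^2)s\big]-\frac{\delta(x-1)^2}x ,
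$$

which is negative except at $(1,1)$. The Jacobian there again has negative trace and positive determinant.

*Full system.* Let $W_1(X_1)$ and $W_2(X_1,X_2)$ be the functions (S12) of the slow and fast systems, the latter in the time $t/\epsilon$. Let $\xi_1=|X_1-\mathbf 1|$, and let $\xi_2$ be the distance of $X_2$ from its equilibrium at given $X_1$. Then $|\nabla_{X_1}W_2|=O(\xi_2)$. For any constant $a>0$,

$$
\frac d{dt}(W_1+a\epsilon W_2)\le-\tfrac34\xi_1^2-\tfrac34a\xi_2^2+O(\xi_1\xi_2)+a\epsilon\,O(\xi_1\xi_2+\xi_2^2).\tag{S14}
$$

This is negative definite if $a$ is large and $\epsilon$ is then small. Convergence to $\mathbf 1$ is therefore exponential on the trapping region, which proves the claim.

## IV. Phonon statistics of the network

### A. Large populations

Let $\mathsf A$ be the Jacobian of the right side of Eq. (S11) at $\mathbf 1$, and let $\mathsf B=\sum_rJ_r(\mathbf 1)d_rd_r^{\mathsf T}$. We show that, as $\Omega\to\infty$, $\langle X\rangle\to\mathbf 1$ and $\Omega\,\mathrm{Cov}(X)\to\Sigma$, where

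$$
\mathsf A\Sigma\mathsf C+\mathsf C\Sigma\mathsf A^{\mathsf T}+\mathsf B=0 .\tag{S15}
$$

This is a stationary form of the linear-noise limit [15].

Every species has a positive loss rate, so the argument of Sec. I gives $\ln\langle e^{tN}\rangle=O(\Omega)$. The region outside a large fixed ball in $X$ then contributes exponentially little to every moment.

Take $W$ from Eq. (S12) for the full system on a slightly larger ball, and cut it off outside. Jumps in $X$ have size $O(1/\Omega)$ and rates $O(\Omega)$. A Taylor expansion of the stationarity condition for $W^2$ therefore gives

$$
\langle W^2\rangle\le O(1/\Omega)\langle W\rangle+O(1/\Omega^2).
$$

Thus $\langle|X-\mathbf 1|^4\rangle=O(\Omega^{-2})$. Stationarity of $X$ now gives $\langle X\rangle-\mathbf 1=O(1/\Omega)$. Stationarity of $(X-\mathbf 1)(X-\mathbf 1)^{\mathsf T}$ gives Eq. (S15) for $\Omega\,\mathrm{Cov}(X)$, with an error $O(\Omega^{-1/2})$. Linear stability makes the solution of Eq. (S15) unique. In particular,

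$$
1+Q\to\Sigma_{xx},\qquad\eta\to\frac1{1+(K+1)c+(K+2)\epsilon}.
$$

### B. Elimination of the fast variables

$\Sigma$ is the stationary covariance of the linear equation $\mathsf C\dot X=\mathsf AX+\text{noise}$, with noise matrix $\mathsf B$. Split it into a slow block 1 and a fast block 2 with $\mathsf C_2=\epsilon$.

The quadratic version of Eq. (S14) receives a noise input $O(1/\epsilon)$, so $\langle|X_2|^2\rangle=O(1/\epsilon)$. The combination

$$
\mathsf C_1X_1-\epsilon\mathsf A_{12}\mathsf A_{22}^{-1}X_2
$$

therefore differs from $\mathsf C_1X_1$ by $O(\sqrt\epsilon)$ in root mean square. Its drift is exactly $(\mathsf A_{11}-\mathsf A_{12}\mathsf A_{22}^{-1}\mathsf A_{21})X_1$. Its noise is the original noise multiplied by $(1,-\mathsf A_{12}\mathsf A_{22}^{-1})$. As $\epsilon\to0$, the slow covariance thus converges to that of this stable reduced equation.

We repeat the step for $c\to0$, treating the stores as fast. Their block is triangular with negative diagonal by Sec. III B, and the remaining decay rate $\gamma_x$ is found below to be positive.

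The two eliminations together give

$$
\Sigma_{xx}\to\frac1{2\gamma_x}\sum_rJ_r(\mathbf 1)\,(\mathbf f\cdot d_r)^2 .\tag{S16}
$$

Here $\mathbf f$ has condensate component 1, and $\mathbf f^{\mathsf T}\mathsf A$ vanishes except for its condensate component, which is $-\gamma_x$. Written out, these conditions are

$$
\begin{aligned}
\Gamma(\zeta_j-1)(f_{S_j}-f_{Z_j})&=\delta f_{Z_j}/j,\\
I_{j+1}(f_{S_{j+1}}-f_{S_j})&=\Gamma(1+\delta)(f_{S_j}-f_{Z_j})+\delta^2f_{S_j},\\
I(f_Z-f_A)&=\beta\delta f_A,\\
\Gamma(\zeta-1)(f_Z-f_S)&=g(f_Z-f_A)-\delta^2f_Z,\\
H(f_S-1)&=\Gamma(1+\delta)(f_Z-f_S)-\delta^2f_S,\\
\gamma_x&=\phi+H(f_S-1).
\end{aligned}
$$

Now let $\delta\to0$. The third and fourth equations give $f_Z-f_A\to0$ and $\Gamma(f_Z-f_S)=\beta f_S[1+O(\delta)]$. By the last two, $f_A$, $f_Z$, $f_S$ and $\gamma_x$ all tend to

$$
f=\frac1{1-\beta}.
$$

The first two equations give $f_{S_{j+1}}/f_{S_j}\to1+1/j$, so $f_{S_j}\to jf/(K+1)$.

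The contributions to the sum in Eq. (S16) are as follows.

- The pump and the $K$ transfers $S_j\to S_{j+1}$ each give $f^2/(K+1)^2$.
- The transfer into the condensate gives $(f-1)^2$.
- The thermal gain and loss of the condensate give $2\bar n+1$.
- Each exchange between a store and its partner gives $O(1/\Gamma)$.
- All other steps give $O(\delta)$.

This proves Eq. (5). Its minimum lies at $f^2=(2\bar n+2)(K+1)/(K+2)$. This exceeds 1 for $K\ge1$, so it corresponds to some $\beta\in(0,1)$. The minimum equals $1+Q_K$.

## V. Realization by the phonon master equation

Fix all the parameters above, with $\Omega\epsilon\delta$ an integer. Let $\alpha$ be a large integer and put $\nu=(k_BT/\hbar)\ln\alpha$.

*Spectrum.* Each of $S_j$, $A$ and $S$ consists of $\alpha$ modes, with frequencies

$$
\omega_{S_j}=\omega_0+(K+4-j)\nu,\qquad\omega_A=\omega_0+3\nu,\qquad\omega_S=\omega_0+2\nu .
$$

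Each of $Z_j$ and $Z$ consists of $\Omega\epsilon\delta$ modes. They lie below their store by the gap whose Boltzmann factor is $\Omega c\zeta_j/\alpha$ or $\Omega c\zeta/\alpha$, respectively. One seed mode lies at $\omega_0+2\nu$. For large $\alpha$, mode 0 is the lowest.

*Redistribution.* For each pair of modes in the groups listed below, choose the downhill coefficient $\chi_{jl}(\bar n_{jl}+1)$ as shown. All other couplings are zero.

| Link | Downhill coefficient |
|---|---|
| $S_j\to S_{j+1}$ | $I_{j+1}/(c\alpha)$ |
| $S_j\to Z_j$ and $S\to Z$ | $\Gamma/(\Omega c\epsilon)$ |
| $A\to Z$ | $g/(\Omega\epsilon^2)$ |
| $S\to$ mode 0 | $H/(\Omega c)$ |
| seed $\to$ mode 0 | $\alpha$ |

*Pump and dissipation.* Pump each mode of $S_1$ at $r=\Omega/\alpha$ and the seed at $r=\Omega\delta$. Set $\phi_0=\phi$, and give the seed unit dissipation rate. For the other modes, choose $\phi_j(\bar n_j+1)$ equal to the loss rate per phonon in Sec. III A.

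*The limit $\alpha\to\infty$.* The total rate from a group holding $N$ phonons into a group of $\alpha'$ modes holding $N'$ phonons is the coefficient times $N(N'+\alpha')$. Each uphill coefficient is the downhill one times the Boltzmann factor. At fixed populations this has three consequences.

- The downhill transfers between groups, the losses and the pump of $S_1$ converge to the rates of Sec. III A.
- The uphill rates $Z_j\to S_j$ and $Z\to S$ converge to $\Omega\Gamma\zeta_jz_j$ and $\Omega\Gamma\zeta z$.
- All other uphill rates, and the thermal gains of the excited modes, are $O(1/\alpha)$.

The bound (S1) is uniform in $\alpha$. The balance equation of the seed mode then shows that its mean occupation is $O(1/\alpha)$. Count its phonons together with $n_0$. Transfers between these two modes drop out, and the seed acts as a source of rate $\Omega\delta$, up to terms whose mean vanishes.

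Every limit point of the distribution of group populations therefore solves the stationary equations of the auxiliary process. By uniqueness and Eq. (S1), all moments converge. The total uphill flux out of mode 0 is $O(1/\alpha)$, so Eq. (2) gives $\theta\to0$.

Finally, take the limits in the order $\alpha\to\infty$, $\Omega\to\infty$, $\epsilon\to0$, $c\to0$, $\delta\to0$, and pass to a diagonal sequence. This proves Result 2. ∎

By the continuity shown in Sec. I, the degeneracies within groups can be lifted slightly without changing the conclusion. All rates can also be reduced by a common factor without changing $P$.
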